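# A short proof of classical solvability for mean-field games with logarithmic coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gomes and Pimentel proved that the time-dependent mean-field game with coupling $\ln m$ has a smooth solution when the Hamiltonian has growth $\gamma<5/4$. We give an elementary proof. The a priori estimate consists of the maximum principle and three applications of Duhamel's formula in the supremum norm. The proof works for $\gamma<4/3$ and needs no convexity, no coercivity and no growth condition on $D_xH$. In a separate last section we remove the restriction on $\gamma$ for Hamiltonians that behave like $|p|^\gamma$.

## 1. Introduction

Let $d\ge1$, $T>0$ and $Q=\mathbb T^d\times[0,T]$. Throughout, $H\in C^\infty(\mathbb T^d\times\mathbb R^d)$ and $u_T,m_0\in C^\infty(\mathbb T^d)$, with $m_0>0$. We consider the system

$$
\begin{cases}
-u_t-\Delta u+H(x,Du)=\ln m, & u(\cdot,T)=u_T,\\
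m_t-\Delta m-\operatorname{div}\big(m\,D_pH(x,Du)\big)=0, & m(\cdot,0)=m_0.
\end{cases}\tag{1}
$$

### Known results

The main theorem of Gomes and Pimentel [9, Theorem 1.1] gives a solution $u,m\in C^\infty(Q)$ under the following assumptions. The dimension is $d>2$, the Hamiltonian is strictly convex and superlinear in $p$, and for some $1<\gamma<5/4$,

$$
\begin{gathered}
0\le H\le C+C|p|^\gamma,\qquad D_pH\cdot p-H\ge cH-C,\\
|D_pH|^2\le C+C|p|^{2(\gamma-1)},\qquad |D_xH|\le CH+C.
\end{gathered}
$$

Their proof regularizes the logarithm and bounds it in $L^\infty_tL^p_x$, using an estimate for $1/m$ and a concavity argument. It then bounds $Du$ by Evans's nonlinear adjoint method [7], with Sobolev and interpolation estimates for the adjoint variable. Solvability of the regularized system and higher regularity rely on [10].

I know of no different proof. Goffi's 2026 survey [8, §3.2] lists [9] as the only available result for (1), and states smoothness beyond $\gamma=5/4$ as an open problem. The related works [4], on the coupling $-m^{-\alpha}$, and [5], on couplings of power growth, also use the adjoint method.

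### What is new

Of the structural assumptions above, we keep only

$$
|D_pH(x,p)|\le C_0(1+|p|)^{\gamma-1}.\tag{G}
$$

**Theorem 1.** *Assume (G) with $1\le\gamma<4/3$. Then (1) has a solution $u,m\in C^\infty(Q)$ with $m>0$.*

This contains the theorem of Gomes and Pimentel. Sections 2 and 3 give the complete proof. The only tools are the Gaussian kernel, the maximum principle and the Leray–Schauder principle. We use no adjoint equation, Sobolev inequality, regularization, parabolic $L^p$ or Schauder theory, or earlier result on mean-field games.

Section 4, which is not needed for Theorem 1, sharpens two steps of the proof and answers the question in [8].

**Theorem 2.** *Let $\gamma>1$ be arbitrary. Assume (G) and, for some $c_0>0$,*

$$
|D_xH|\le C_0(1+|p|)^\gamma,\qquad D_pH\cdot p-H\ge c_0|p|^\gamma-C_0.\tag{S}
$$

*Then (1) has a solution $u,m\in C^\infty(Q)$ with $m>0$.*

Theorem 2 covers the model Hamiltonian $a(x)(1+|p|^2)^{\gamma/2}+V(x)$ of [9], with $a>0$, for every $\gamma>1$.

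### Credit

The plan of bounding $\ln m$ and $Du$ in terms of each other comes from [9]. So does the quadratic rate in (4) below, which is proved there in $L^p$. Completing the square in the equation for $\ln m$ is a classical device; see [13, Lemma 3.3] for a recent use. Absorbing a subquadratic gradient term by interpolation is in the spirit of Amann and Crandall [1]. Duhamel's formula has been used for other mean-field games, for example in [6].

### Notation

We write $\|\cdot\|$ for the supremum norm of a function over its whole domain. The letters $C,c$ denote positive constants that depend only on $d,T,H,u_T,m_0$ and the constants in the hypotheses.

Let $G_s(y)=(4\pi s)^{-d/2}e^{-|y|^2/4s}$, and let $P_s\phi=G_s*\phi$ be the heat semigroup acting on periodic functions. It preserves order and constants, and commutes with derivatives. Since $\|DG_s\|_{L^1}=Cs^{-1/2}$ and $\sum_{j\in\mathbb Z^d}G_s(y+j)\le C(1+s^{-d/2})$, we have

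$$
\|DP_s\phi\|\le Cs^{-1/2}\|\phi\|,\qquad \|P_s\phi\|\le C(1+s^{-d/2})\|\phi\|_{L^1(\mathbb T^d)}.\tag{2}
$$

## 2. The a priori estimate

For $\lambda\in[0,1]$ consider

$$
\begin{cases}
-u_t-\Delta u=\lambda\big(\ln m-H(x,Du)\big), & u(\cdot,T)=u_T,\\
m_t-\Delta m=\operatorname{div}(mb), & m(\cdot,0)=m_0,
\end{cases}
\qquad b=\lambda D_pH(x,Du).\tag{3}
$$

For $\lambda=1$ this is (1).

**Proposition 3.** *Assume (G) with $1\le\gamma<4/3$. Every smooth solution of (3) with $m>0$ satisfies $\|Du\|+\|\ln m\|\le C$, with $C$ independent of $\lambda$.*

*Proof.* Put

$$
K=1+\|Du\|,\qquad F=1+\|\ln m\|,\qquad B=K^{\gamma-1}\ge1.
$$

By (G), we have $|b|\le CB$ and $|H(x,Du)|\le CBK$.

**Step 1: lower bound for $m$.** The function $v=\ln m$ satisfies

$$
v_t-\Delta v=|Dv|^2+b\cdot Dv+\operatorname{div}b\ \ge\ \operatorname{div}b-\tfrac14|b|^2 .
$$

Apply Duhamel's formula and let the divergence fall on the heat kernel. By (2),

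$$
\ln m(\cdot,t)\ \ge\ \min\ln m_0-C\int_0^t\big(B(t-s)^{-1/2}+B^2\big)\,ds\ \ge\ -C(1+B^2t).\tag{4}
$$

**Step 2: upper bound for $m$.** Let $0<\tau\le1$ and $t_0=\max(t-\tau,0)$. Then

$$
m(t)=P_{t-t_0}m(t_0)+\int_{t_0}^t\operatorname{div}P_{t-s}(mb)(s)\,ds .
$$

If $t_0=0$, the first term is at most $\|m_0\|$. Otherwise it is at most $C\tau^{-d/2}$ by (2), because $\int m(t_0)=\int m_0$. Hence, for some constant $C_1\ge1$,

$$
\|m\|\le C\tau^{-d/2}+C_1\sqrt\tau\,B\,\|m\| .
$$

The choice $\sqrt\tau=1/(2C_1B)$ gives

$$
\|m\|\le CB^d.\tag{5}
$$

Together, (4) and (5) show that $F\le CB^2$.

**Step 3: bound for $Du$.** Let $M=F+\|H(\cdot,0)\|$. Wherever $Du=0$, the equation gives $|u_t+\Delta u|<M$. So neither of the functions $\pm u-(T-t)M$ can attain its maximum over $Q$ at a time $t<T$. Hence $\|u\|\le CF$.

Let $0<\tau\le1$ and $t_1=\min(t+\tau,T)$. Then

$$
Du(t)=DP_{t_1-t}u(t_1)+\lambda\int_t^{t_1}DP_{s-t}\big(\ln m-H(\cdot,Du)\big)(s)\,ds .
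$$

If $t_1=T$, the first term is bounded by $\|Du_T\|$. Otherwise it equals $DP_\tau u(t_1)$. Hence, for some constant $C_2\ge1$,

$$
K\le C+\|DP_\tau u\|+C_2\sqrt\tau\,(F+BK).
$$

The choice $\sqrt\tau=1/(2C_2B)$ gives

$$
K\le C+2\|DP_\tau u\|+F/B.\tag{6}
$$

By (2), $\|DP_\tau u\|\le CB\|u\|\le CBF$. Thus $K\le CBF$.

**Conclusion.** We have shown that

$$
K\le CBF\le CB^3=CK^{3(\gamma-1)}.
$$

Since $3(\gamma-1)<1$, this gives $K\le C$, and then $F\le CB^2\le C$. ∎

## 3. Proof of Theorem 1

We use the following form of the Leray–Schauder principle [12].

> Let $U$ be a bounded open subset of a Banach space $X$, let $w_0\in U$, and let $S:\overline U\to X$ be continuous with relatively compact image. Suppose that $w=w_0+\lambda S(w)$ has no solution on $\partial U$ for any $\lambda\in[0,1]$. Then it has a solution in $U$ for $\lambda=1$.

Take $X=C(Q;\mathbb R^d\times\mathbb R)$, with elements $w=(q,m)$, where $q$ stands for $Du$. Fix $R$ larger than the constant in Proposition 3, and set

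$$
U=\{(q,m)\in X:\ |q|<R,\ \ e^{-R}<m<e^R\ \text{ on }Q\},\qquad w_0(t)=(P_{T-t}Du_T,\ P_tm_0).
$$

Then $w_0\in U$, by Proposition 3 with $\lambda=0$. For $w\in\overline U$ define

$$
f=\ln m-H(x,q),\qquad g=m\,D_pH(x,q),
$$

$$
S(w)(t)=\Big(\int_t^TDP_{s-t}f(s)\,ds,\ \ \int_0^t\operatorname{div}P_{t-s}g(s)\,ds\Big).
$$

**Compactness.** The functions $f,g$ are uniformly bounded for $w\in\overline U$, and they depend continuously on $w$ in the supremum norm. Extend them by zero for $t\notin[0,T]$. Then $S(w)$ is obtained by convolving them in space and time with $DG_s(y)\mathbf 1_{\{0<s<T\}}$ or its time reflection. This kernel belongs to $L^1(\mathbb R^{d+1})$, and translation is continuous in $L^1$. So $S$ is continuous, and its image is bounded and equicontinuous. By the Arzelà–Ascoli theorem, the image is relatively compact.

**Smoothness of fixed points.** For $a=0,\frac12,1,\frac32,\dots$ and $0<s\le T$, the Hölder norms on $\mathbb T^d$ satisfy

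$$
\|DP_s\phi\|_{C^{a+1/2}}\le C_a\,s^{-3/4}\|\phi\|_{C^a}.\tag{7}
$$

For $a=0$, this follows by interpolating between $\|DP_s\phi\|\le Cs^{-1/2}\|\phi\|$ and $\|D^2P_s\phi\|\le Cs^{-1}\|\phi\|$. For $a=\frac12$, it follows from

$$
D^2P_s\phi(x)=\int D^2G_s(y)\big(\phi(x-y)-\phi(x)\big)\,dy,\qquad \int|D^2G_s(y)|\,|y|^{1/2}\,dy=Cs^{-3/4}.
$$

For larger $a$, apply these two cases to the derivatives of $\phi$.

Now let $w\in\overline U$ satisfy $w=w_0+\lambda S(w)$. If $w(t)$ is bounded in $C^a$ uniformly in $t$, then so are $f(t)$ and $g(t)$. Since $s^{-3/4}$ is integrable, (7) shows that $w(t)$ is uniformly bounded in $C^{a+1/2}$. Starting from $a=0$, we find that all space derivatives of $w$ are bounded. As $w$ is continuous, they are also continuous on $Q$, by Arzelà–Ascoli. Put

$$
u(t)=P_{T-t}u_T+\lambda\int_t^TP_{s-t}f(s)\,ds .
$$

Then $Du=q$. Both $u$ and $m$ are given by Duhamel's formula with smooth data and with sources in $C([0,T];C^k(\mathbb T^d))$ for every $k$. Hence they belong to $C^1([0,T];C^k(\mathbb T^d))$ for every $k$, and they solve (3). The equations express time derivatives through space derivatives, so by induction $u,m\in C^\infty(Q)$.

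**Conclusion.** By Proposition 3, every such fixed point lies in $U$, so none lies on $\partial U$. The Leray–Schauder principle gives a fixed point for $\lambda=1$, and hence a smooth solution of (1) with $m>0$. ∎

This completes the proof of Theorem 1, and so of the theorem of Gomes and Pimentel.

## 4. Supplement: arbitrary growth

We now prove Theorem 2. Section 3 used the growth of $H$ only through the conclusion of Proposition 3. It therefore suffices to prove that conclusion under (G) and (S).

Let $(u,m)$ be a smooth solution of (3) with $m>0$, regarded as periodic on $\mathbb R^d$, and define $K,F,B$ as before. Estimates (4), (5) and (6) hold for every $\gamma\ge1$. For $\lambda=0$ both equations are heat equations and the conclusion is clear, so assume $\lambda>0$.

### 4.1. A linear bound for $\ln m$

Here we use the parabolic Harnack inequality [3] in the following form.

> If $\mu>0$ is a smooth solution of $\mu_t=\Delta\mu+\operatorname{div}(\beta\mu)$ on $\mathbb R^d\times[0,2]$ and $|\beta|\le C_0$, then $\mu(x,1)\le C_3\,\mu(y,2)$ whenever $|x-y|\le1$. The constant $C_3\ge1$ depends only on $d$ and $C_0$.

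Apply it to $\mu(x,s)=m(x/B,\ t+(s-1)/B^2)$, whose drift $b/B$ is bounded by $C_0$. We get

$$
m(x,t)\le C_3\,m(y,t+B^{-2})\qquad\text{if } |x-y|\le B^{-1}\text{ and } B^{-2}\le t\le T-B^{-2}.
$$

Any two points of the torus can be joined by $N=\lceil\sqrt d\,B\rceil$ steps of length at most $B^{-1}$. So for $t\ge(N+1)B^{-2}$,

$$
\min m(\cdot,t)\ \ge\ C_3^{-N}\max m(\cdot,t-NB^{-2})\ \ge\ C_3^{-N}\int m_0 .
$$

For smaller $t$, (4) gives $\ln m\ge-C(N+2)$. In both cases $\ln m\ge-CB$. Together with (5), this yields

$$
F\le CB.\tag{8}
$$

### 4.2. A three-point maximum principle

For $k\ge0$ let

$$
\Omega(k)=\max_{x,y\in\mathbb R^d,\ t\in[0,T]}\big\{u(x,t)-u(y,t)-k|x-y|\big\}\ \ge 0.
$$

This measures how far $u$ is from being $k$-Lipschitz in space. The next argument combines the tripling of variables used for semiconcavity [11] with unequal weights, which exploit coercivity as in [2].

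**Lemma 4.** *Let $0<\theta<1$, $0\le k\le\ell$ and $\ell>\|Du_T\|$. Suppose that*

$$
\Gamma:=\theta H(x,p)+(1-\theta)H(z,q)-H\big(y,\theta p+(1-\theta)q\big)\ \ge\ 2F
$$

*for all $x,y,z,p,q$ with $|p|=\ell$, $|q|\le k$ and $|x-y|\le\Omega(0)/\ell$. Then $\Omega(\ell)\le(1-\theta)\Omega(k)$.*

*Proof.* By periodicity, the function

$$
\Phi=\theta\big[u(x,t)-u(y,t)-\ell|x-y|\big]+(1-\theta)\big[u(z,t)-u(y,t)-k|z-y|\big]
$$

attains its maximum. Restricting to $z=x$ shows that $\max\Phi\ge\Omega(\ell)$.

Suppose that $\max\Phi>(1-\theta)\Omega(k)$, and let $(x,y,z,t)$ be a maximum point. There the first bracket is positive. Hence $0<|x-y|\le\Omega(0)/\ell$, and $t<T$ because $\ell>\|Du_T\|$.

Varying $x$ alone shows that $p=Du(x,t)$ has $|p|=\ell$. Varying $z$ alone shows that $q=Du(z,t)$ has $|q|\le k$. Translating all three points together leaves the distances unchanged, so

$$
Du(y,t)=\theta p+(1-\theta)q,\qquad \theta\Delta u(x,t)+(1-\theta)\Delta u(z,t)-\Delta u(y,t)\le0.
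$$

Also $\Phi_t\le0$, since $t<T$. Add these two inequalities and use $u_t+\Delta u=\lambda(H-\ln m)$ at the three points. This gives

$$
0\ge\lambda\big(\Gamma-2\|\ln m\|\big)\ge2\lambda>0,
$$

a contradiction. ∎

**Lemma 5.** *We have $\Omega(0)\le CF^{1/\gamma}$. Moreover, there are constants $A,C_4\ge1$, depending only on the data, such that*

$$
\Omega(Ak)\le\varepsilon\,\Omega(k)\qquad\text{whenever } 0<\varepsilon\le\tfrac12\text{ and } k\ge C_4F^{1/\gamma}/\varepsilon.
$$

*Proof.* By (S), for $s>0$,

$$
\frac{d}{ds}\,\frac{H(x,sp)}{s}\ \ge\ \frac{c_0s^\gamma|p|^\gamma-C_0}{s^2}.
$$

Integrate this first over $[1,r]$ with $|p|=1$, and then over $[\theta,1]$ with $p$ arbitrary. We obtain

$$
H(x,p)\ge c|p|^\gamma-C,\qquad
\theta H(x,p)-H(x,\theta p)\ge(1-\theta)(c|p|^\gamma-C)\quad\text{for }\tfrac12\le\theta<1.\tag{9}
$$

First take $k=0$ in Lemma 4. By (9) and the bound $|H|\le C(1+|p|^\gamma)$,

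$$
\Gamma\ge(c\theta-C\theta^\gamma)\ell^\gamma-C .
$$

Since $\gamma>1$, we can fix $\theta$ so small that $c\theta-C\theta^\gamma>0$. Lemma 4 then applies with $\ell$ equal to a large constant times $F^{1/\gamma}$. Using periodicity as well, we get

$$
\Omega(0)-\sqrt d\,\ell\le\Omega(\ell)\le(1-\theta)\Omega(0).
$$

This proves the first claim.

Next take $\theta=1-\varepsilon$ and $\ell=Ak$, with $A,k\ge1$. Write

$$
\Gamma=\big[\theta H(x,p)-H(x,\theta p)\big]+\big[H(x,\theta p)-H(y,\theta p+\varepsilon q)\big]+\varepsilon H(z,q).
$$

Estimate the first and last terms by (9), and the middle term by the bounds on $D_pH$ and $D_xH$. With constants independent of $A$, $k$ and $\varepsilon$, this gives

$$
\Gamma\ \ge\ \Big(c\varepsilon-\frac{C\varepsilon}{A}-\frac{C\,\Omega(0)}{\ell}\Big)\ell^\gamma-C .
$$

Fix $A$ with $C/A\le c/4$, and let $k\ge C_4F^{1/\gamma}/\varepsilon$. If $C_4$ is large, then $\ell>\|Du_T\|$, the first claim gives $C\,\Omega(0)/\ell\le c\varepsilon/4$, and

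$$
\Gamma\ge\tfrac c2\,\varepsilon\ell^\gamma-C\ge\tfrac c2\,C_4^\gamma F-C\ge2F .
$$

Lemma 4 now gives the second claim. ∎

### 4.3. Proof of Theorem 2

Put $\varepsilon=K^{-1/(2\gamma)}$. We may assume $\varepsilon\le\frac12$, since otherwise $K\le4^\gamma$. Let $k=C_4F^{1/\gamma}/\varepsilon$. By (8), $F^{1/\gamma}\le C\varepsilon^2K$. Hence $k\le C\varepsilon K$ and $\Omega(0)\le CK$.

Apply Lemma 5 a fixed number $n=\lceil2\gamma^2\rceil$ of times. Since $\varepsilon^n\le K^{-\gamma}$,

$$
\Omega(A^nk)\le\varepsilon^n\,\Omega(0)\le CK^{1-\gamma}=C/B .
$$

Therefore, for all $x,y,t$,

$$
|u(x,t)-u(y,t)|\le C\varepsilon K\,|x-y|+C/B .
$$

For the value $\sqrt\tau=1/(2C_2B)$ used in (6), it follows that

$$
|DP_\tau u(x,t)|\le\int|DG_\tau(y)|\,|u(x-y,t)-u(x,t)|\,dy\le C\varepsilon K+\frac{C}{B\sqrt\tau}\le C\varepsilon K+C .
$$

Inserting this and (8) into (6) gives

$$
K\le C+CK^{1-1/(2\gamma)}.
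$$

Thus $K\le C$, and $F\le C$ by (8). This is the conclusion of Proposition 3, and Section 3 completes the proof. ∎

## References

1. H. Amann and M. G. Crandall, *On some existence theorems for semi-linear elliptic equations*, Indiana Univ. Math. J. 27 (1978), 779–790.
2. S. N. Armstrong and H. V. Tran, *Viscosity solutions of general viscous Hamilton–Jacobi equations*, Math. Ann. 361 (2015), 647–687.
3. D. G. Aronson and J. Serrin, *Local behavior of solutions of quasilinear parabolic equations*, Arch. Rational Mech. Anal. 25 (1967), 81–122.
4. M. Cirant, D. A. Gomes, E. A. Pimentel and H. Sánchez-Morgado, *Singular mean-field games*, arXiv:1611.07187.
5. M. Cirant and A. Goffi, *Maximal $L^q$-regularity for parabolic Hamilton–Jacobi equations and applications to Mean Field Games*, Ann. PDE 7 (2021); arXiv:2007.14873.
6. O. Ersland and E. R. Jakobsen, *On fractional and nonlocal parabolic Mean Field Games in the whole space*, arXiv:2003.12302.
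7. L. C. Evans, *Adjoint and compensated compactness methods for Hamilton–Jacobi PDE*, Arch. Ration. Mech. Anal. 197 (2010), 1053–1088.
8. A. Goffi, *Quantitative maximal $L^2$-regularity for viscous Hamilton–Jacobi PDEs in 2D and Mean Field Games*, arXiv:2603.09515.
9. D. A. Gomes and E. Pimentel, *Time-dependent mean-field games with logarithmic nonlinearities*, SIAM J. Math. Anal. 47 (2015), 3798–3812; arXiv:1407.1261.
10. D. A. Gomes, E. Pimentel and H. Sánchez-Morgado, *Time-dependent mean-field games in the subquadratic case*, Comm. Partial Differential Equations 40 (2015), 40–76.
11. H. Ishii and P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990), 26–78.
12. J. Leray and J. Schauder, *Topologie et équations fonctionnelles*, Ann. Sci. École Norm. Sup. (3) 51 (1934), 45–78.
13. R. Qian, *Density-Gradient Mean-Field Games*, arXiv:2612.08763.
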